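\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Inverse random potential scattering]{Inverse random potential scattering for the polyharmonic wave equation down to the critical roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study backscattering for $(-\Delta)^nu-\kappa^{2n}u+\rho u=0$ in dimension $d=2,3$, where $\rho$ is a complex Gaussian field whose covariance and relation operators are pseudo-differential operators of order $-m$. Li, Li, Wang and Yang recovered the strengths of both operators from one realization of the far-field data when $n\ge2$ and $(4d-4n+2)/3<m\le d$. We prove their formulas, with a rate of convergence, for every $n\ge1$ and every $m>m_*=\max\{d/2-2n,\,d-3n\}$. The equation has its usual meaning for $m>d-2n$, and we construct its Wick renormalized solution for $m_*<m\le d-2n$. The threshold is sharp for the Born approximation: if $m\le m_*$, then for every choice of counterterm the second Born term either diverges or is at least of the order of the first.
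\end{abstract}

\maketitle

\section{Introduction}

Powers of the Laplacian govern quantum particles and flexural waves in thin plates. A scatterer with structure on every scale is naturally modeled by a random field, and the inverse problem then asks for its statistics. Since an experiment sees only one sample of the medium, averages over frequency have to replace averages over samples. The question considered here is how rough the medium can be before multiple scattering destroys this procedure.

Let $d\in\{2,3\}$, let $n\ge1$ be an integer, and consider
\begin{equation}\label{eq:model}
(-\Delta)^nu-\kappa^{2n}u+\rho u=0\quad\text{in }\R^d .
\end{equation}
Here $u=u^{\rm i}+u^{\rm s}$, the incident wave is $u^{\rm i}=e^{\ii\kappa\theta\cdot x}$ with $\theta\in\Sd$ and $\kappa>0$, and
\begin{equation}\label{eq:rad}
\lim_{r\to\infty}\int_{|x|=r}|\partial_\nu u^{\rm s}-\ii\kappa u^{\rm s}|^2\,dS=0 .
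\end{equation}
The far-field pattern is defined by
\[
u^{\rm s}(x)=|x|^{-\frac{d-1}2}e^{\ii\kappa|x|}\big(u^\infty(\hat x,\theta,\kappa)+O(|x|^{-1})\big),\qquad \hat x=x/|x| .
\]
The potential $\rho$ is a compactly supported complex Gaussian field. Its covariance and relation operators have principal symbols $a^c(x)|\xi|^{-m}$ and $a^r(x)|\xi|^{-m}$, so a smaller $m$ means a rougher field. We want to find the strengths $a^c,a^r$ from one realization of the backscattering data $u^\infty(\hat x,-\hat x,\kappa)$.

This type of problem goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, who treated $n=1$, $d=2$ with near-field data. For $n=1$, $d=3$ and far-field data, Caro, Helin and Lassas \cite{CHL} solved the case $m=3$. Li, Liu and Ma \cite{LLM} added a random source, and Wang, Xu and Zhao \cite{WXZ} proved a stability estimate for $14/5<m<4$. We know of no far-field result for the full nonlinear problem with $n=1$, $d=2$. For $n=2$, Li and Wang \cite{LW} used near-field data with $d-1<m\le d$. The closest work is that of Li, Li, Wang and Yang \cite{LLWY}. For $n\ge2$ they solved the direct problem at large $\kappa$ when $d-2n+1<m\le d$, and derived formulas for $\widehat{a^c}$ and $\widehat{a^r}$ when $(4d-4n+2)/3<m\le d$. They left open whether the last condition is optimal.

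We show that it is not. Put
\begin{equation}\label{eq:mstar}
m_*=\max\Big\{\frac d2-2n,\ d-3n\Big\},\qquad
\gamma_*=\min\Big\{2n-1,\ \frac{m+4n-d-1}2\Big\}.
\end{equation}
Thus $m_*=d/2-2n$, except that $m_*=0$ for $(n,d)=(1,3)$, and $\gamma_*>0$ whenever $m>m_*$. There are three results.

First, the direct problem is well posed at large $\kappa$ for all $m>m_*$ (Theorem \ref{tm:direct}). If $m>d-2n$, the solution is an ordinary weak solution. Otherwise it is a limit of solutions for mollified potentials with a deterministic counterterm.

Second, for all $m>m_*$ and $\gamma<\gamma_*$, multiple scattering is almost surely smaller than the typical size of single scattering by a factor $\kappa^{-\gamma}$ (Theorem \ref{tm:res}). The formulas of \cite{LLWY} follow in this whole range, with one null set for all directions and frequency shifts, and the data also determine $m$. This is our main result, Theorem \ref{tm:main}. For $n\le2$ the ranges compare as follows.
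\begin{center}
\begin{tabular}{c|c|c|c}
$(n,d)$ & earlier far-field range & no counterterm & full range\\ \hline
$(1,2)$ & none & $m>0$ & $m>-1$\\
$(1,3)$ & $14/5<m<4$ & $m>1$ & $m>0$\\
$(2,2)$ & $2/3<m\le2$ & $m>-2$ & $m>-3$\\
$(2,3)$ & $2<m\le3$ & $m>-1$ & $m>-5/2$
\end{tabular}
\end{center}
In particular, white noise ($m=0$) is covered unless $(n,d)=(1,3)$.

Third, for $m\le m_*$ and $a^c\not\equiv0$, the conclusions of Theorems \ref{tm:direct} and \ref{tm:res} hold together with probability zero, whatever the counterterm (Theorem \ref{tm:sharp}). Those conclusions are uniform in a complex coupling constant, and sharpness is meant in this sense. We do not exclude a nonperturbative theory at one fixed coupling for $m\le m_*$.

In \cite{LLWY}, all multiple scattering is estimated through a Sobolev norm of $\rho$. We use the randomness in every Born term instead. The main observation is that backscattering requires a Fourier mode of $\rho$ of frequency $\gtrsim\kappa$. A Poincar\'e inequality restricted to such modes then extracts the size $\kappa^{-m/2}$ of single scattering from each term.

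Several tools are adapted from other settings. The reduction to a torus is Vainikko's \cite{V}. The gain from randomness in a Born series is familiar from \cite{B,CM,EY}, and Lemma \ref{lm:tensor} is a simple form of the random tensor estimate of \cite{DNY}. The factorization in subsection \ref{sec:fact} is modeled on the paracontrolled construction of the Anderson Hamiltonian \cite{AC,GUZ} and on \cite{LS}; see \cite{L,FMM} for other constructions of renormalized operators. Poincar\'e inequalities replace diagram expansions in \cite{LOTT}. The obstruction at $m=d/2-2n$ is an instance of the variance blowup discussed in \cite{H}.

We write $\jb\xi=(1+|\xi|^2)^{1/2}$, $i\vee j=\max\{i,j\}$ and $\widehat f(\xi)=\int f(x)e^{-\ii x\cdot\xi}dx$. In estimates, $N$ is arbitrarily large, $\eta>0$ is arbitrarily small, and the moment exponent $r<\infty$ is arbitrary. Constants in $\lesssim$ are deterministic and may depend on these numbers. Constants in an almost sure $O(\cdot)$ may depend on the realization. For a random operator $X$, $\|X\|_{L^r(\Omega)}$ refers to its operator norm on $L^2$.

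Section \ref{sec:pre} fixes the model and the tools. Section \ref{sec:direct} treats the direct problem, and section \ref{sec:inverse} treats the inverse problem and the sharpness of $m_*$. Section \ref{sec:con} states what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{The random potential}

Let $(\Omega,\mathcal F,\mathbb P)$ be a complete probability space, $D\subset\R^d$ a bounded domain, and $\mathcal S^{-m}=\mathcal S^{-m}_{1,0}$ the usual symbol class, with $m\in\R$. The following assumption is in force throughout.

\begin{assumption}\label{as}
The potential $\rho$ is a centered complex-valued random distribution supported in $\overline D$, with jointly Gaussian real and imaginary parts. The operators with kernels $\E[\rho(x)\overline{\rho(y)}]$ and $\E[\rho(x)\rho(y)]$ are pseudo-differential operators with symbols $\sigma^c,\sigma^r$ such that
\[
\sigma^c-a^c(x)\jb\xi^{-m}\in\mathcal S^{-m-1},\qquad \sigma^r-a^r(x)\jb\xi^{-m}\in\mathcal S^{-m-1},
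\]
where $a^c,a^r\in C_0^\infty(D)$ and $a^c\ge0$.
\end{assumption}

This includes real fields and the complex fields of \cite{LLWY}. The real and imaginary parts need not be independent. We have $\E[\widehat\rho(p)\overline{\widehat\rho(q)}]=\int\sigma^c(x,q)e^{-\ii(p-q)\cdot x}dx$, and likewise for $\sigma^r$. Integration by parts gives
\begin{equation}\label{eq:cov}
\begin{aligned}
\E[\widehat\rho(p)\overline{\widehat\rho(q)}]&=\widehat{a^c}(p-q)\jb q^{-m}+O(\jb{p-q}^{-N}\jb q^{-m-1}),\\
\E[\widehat\rho(p)\widehat\rho(-q)]&=\widehat{a^r}(p-q)\jb q^{-m}+O(\jb{p-q}^{-N}\jb q^{-m-1}).
\end{aligned}
\end{equation}

Let $B_r$ be the ball of radius $r$ about the origin. Fix a real $\chi\in C_0^\infty(B_1)$ with integral one. For $\eps\in\{2^{-\ell}:\ell\ge0\}$ put $\rho_\eps=\rho*\eps^{-d}\chi(\cdot/\eps)$ and
\begin{equation}\label{eq:c}
c_\eps(x)=\begin{cases}0,&m>d-2n,\\ \E\big[\rho_\eps(x)\,\big((1-\Delta)^{-n}\rho_\eps\big)(x)\big],&m\le d-2n.\end{cases}
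\end{equation}
We approximate \eqref{eq:model} by the equations with the smooth potentials
\begin{equation}\label{eq:V}
V_\eps=t\rho_\eps+t^2c_\eps,\qquad t\in\mathbb C .
\end{equation}
The value $t=1$ corresponds to \eqref{eq:model}. The counterterm $c_\eps$ belongs to the model of the medium and is not used in the reconstruction. It is zero for all $m$ if the relation operator is zero.

\subsection{Gaussian polynomials}

A Gaussian polynomial of degree at most $l$ is an $L^2(\Omega)$ limit of polynomials of degree at most $l$ in jointly Gaussian variables. Wick products are written $\wick{\cdots}$. We use the following standard facts \cite{J}.

A product of centered jointly Gaussian variables is the sum, over all subsets of the factors, of the Wick product of the subset times the expectation of the product of the other factors. The expectation of a product of Wick products is the sum, over all pairings with no pair inside one Wick product, of the products of the expectations of the pairs. We refer to both statements as Wick's theorem.

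A nonzero Gaussian polynomial $F$ of degree at most $l$ satisfies
\begin{gather}
\|F\|_{L^r(\Omega)}\le C_{l,r}\|F\|_{L^2(\Omega)},\label{eq:hyper}\\
\mathbb P\big(|F|\le b\|F\|_{L^2(\Omega)}\big)\le C_l\,b^{1/l},\qquad b>0.\label{eq:CW}
\end{gather}
These are hypercontractivity and the Carbery--Wright inequality \cite{CW}.

\begin{lemma}\label{lm:net}
Let $\mathcal Z$ be a finite product of spheres and compact intervals. Let $F_K(z)$, $K\in\mathbb N$, $z\in\mathcal Z$, be Gaussian polynomials of bounded degree with $\|F_K(z)\|_{L^2(\Omega)}\lesssim K^\alpha$. Suppose that the Lipschitz constant of $F_K$ has expectation $\lesssim K^C$ for some $C>0$. Then $\sup_z|F_K(z)|=O(K^{\alpha+\eta})$ almost surely.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, the Lipschitz constant is eventually at most $K^{C+2}$. It therefore suffices to bound $F_K$ on a net of mesh $K^{-C-2-|\alpha|}$, which has polynomially many points. By \eqref{eq:hyper}, $\mathbb P(|F_K(z)|>K^{\alpha+\eta})\lesssim K^{-N}$. A union bound and the Borel--Cantelli lemma finish the proof.
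\end{proof}

\subsection{Reduction to a torus}\label{sec:torus}

Let $\Phi_\kappa$ be $\frac\ii4H_0^{(1)}(\kappa|x|)$ for $d=2$ and $e^{\ii\kappa|x|}/(4\pi|x|)$ for $d=3$. The outgoing fundamental solution of $(-\Delta)^n-\kappa^{2n}$ is
\[
G_\kappa=\frac1{n\kappa^{2n}}\sum_{j=0}^{n-1}\kappa_j^2\,\Phi_{\kappa_j},\qquad\kappa_j=\kappa e^{\ii j\pi/n}.
\]
For $V\in C_0^\infty(\R^d)$, the scattering problem with potential $V$ is equivalent to the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
u+G_\kappa*(Vu)=u^{\rm i};
\end{equation}
see \cite{CK} for $n=1$ and \cite[Sections 2.3 and 3.2]{LLWY} for $n\ge2$. If $f$ is a compactly supported distribution, then $u^{\rm s}=-G_\kappa*f$ satisfies \eqref{eq:rad} and has the far-field pattern
\begin{equation}\label{eq:far}
u^\infty=-\frac{C_d}n\,\kappa^{\frac{d+1}2-2n}\widehat f(\kappa\hat x),\qquad C_2=\frac{e^{\ii\pi/4}}{\sqrt{8\pi}},\quad C_3=\frac1{4\pi}.
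\end{equation}
We call $A=\widehat f(-\kappa\theta)$ the backscattering amplitude.

Choose $r_0$ with $\overline D\subset B_{r_0-1}$, and a radial $\psi\in C_0^\infty(B_{5r_0})$ equal to one on $B_{4r_0}$. Let $\T=\R^d/(12r_0\mathbb Z)^d$. We write functions on $\T$ as $f=\sum_pf_pe^{\ii p\cdot x}$, and all sums over frequencies run over the dual lattice. Let $R$ be the Fourier multiplier with symbol $R_\kappa=\widehat{\psi G_\kappa}$, and let $u_0=\psi u^{\rm i}$.

If $f$ is supported in $B_{r_0}$, then $Rf=G_\kappa*f$ on $B_{3r_0}$. Hence, for $V$ supported in $B_{r_0}$, equation \eqref{eq:LS} and the equation
\begin{equation}\label{eq:LST}
u+R(Vu)=u_0\quad\text{on }\T
\end{equation}
reduce to the same equation in $B_{r_0}$. Their solutions correspond one to one and agree on $B_{3r_0}$. If $\psi_0\in C_0^\infty(B_{3r_0})$ equals one on $B_{r_0}$, then for $\kappa\ge1$
\begin{equation}\label{eq:source}
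f=Vu=-\psi_0\big((-\Delta)^n-\kappa^{2n}\big)u,\qquad|\widehat f(\kappa\hat x)|\lesssim\kappa^{2n}\|u\|_{L^2(\T)}.
\end{equation}
The second expression for $f$ does not involve $V$, so the bound also applies to differences of solutions for different potentials.

From now on $K\ge K_0$ is an integer, with $K_0$ large and fixed, and $\omega(\xi)=\jb{|\xi|-K}$.

\begin{lemma}\label{lm:R}
The function $R_\kappa(\xi)$ is even in $\xi\in\R^d$ and holomorphic in $\kappa$ near the disc $|\kappa-K|\le4$. For $|\kappa-K|\le2$,
\begin{align*}
|R_\kappa(\xi)|&\lesssim(K+|\xi|)^{1-2n}\omega(\xi)^{-1},&&\xi\in\R^d,\\
\big|R_\kappa(\xi)-|\xi|^{-2n}\big|&\lesssim K^2|\xi|^{-2n-2},&&|\xi|\ge2K .
\end{align*}
\end{lemma}

\begin{proof}
Evenness and holomorphy follow from the formula for $G_\kappa$. We have
\[
(|\xi|^{2n}-\kappa^{2n})R_\kappa=1+\widehat h,\qquad h=[(-\Delta)^n,\psi]G_\kappa .
\]
Let $|\kappa-K|\le4$. The commutator has order $2n-1$, and on the support of its coefficients the terms of $G_\kappa$ with $j\ge1$ are exponentially small. The asymptotics of $\Phi_\kappa$ therefore give $h=K^{(d-1)/2}e^{\ii K|x|}b(|x|)$, where $b$ is supported in $[4r_0,5r_0]$ and each of its derivatives is bounded uniformly in $K$ and $\kappa$.

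It follows that $|\widehat h|\lesssim\omega^{-N}$. For $|\xi|\le K/2$, integrate by parts in $|x|$. For $|\xi|\ge K/2$, first write the Fourier transform of surface measure on $\Sd$ as $\sum_\pm e^{\pm\ii|\zeta|}b_\pm(|\zeta|)$, with symbols $b_\pm$ of order $-(d-1)/2$, and then integrate by parts in $|x|$.

Since $\big||\xi|^{2n}-\kappa^{2n}\big|\gtrsim(K+|\xi|)^{2n-1}\big||\xi|-\kappa\big|$, we obtain the second estimate, and also the first when $||\xi|-K|\ge3$. When $||\xi|-K|\le3$, the first estimate holds on the circle $|\kappa-K|=4$, and hence inside it by the maximum principle.
\end{proof}

Let $R_*$ be the multiplier obtained in the same way from the kernel of $(1-\Delta)^{-n}$. That kernel times $1-\psi$ is a Schwartz function, so $R_*(\xi)=\jb\xi^{-2n}+O(\jb\xi^{-N})$.

\section{The direct scattering problem}\label{sec:direct}

Until subsection \ref{sec:sharp} we assume $m>m_*$. Choose $m_0$ with $m_*<m_0<\min\{m,d-1\}$, and with $m_0>d-2n$ if $m>d-2n$. Put
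\[
\delta_0=2n-\frac{d-m_0}2,\qquad\beta=\max\Big\{0,-\frac{m_0}2\Big\}.
\]
The condition $m_0>m_*$ gives $\delta_0>\max\{n/2,\beta,n-1\}$ and $\beta<n$. Moreover, $\delta_0>n$ if $m>d-2n$, and $\delta_0<n$ otherwise. Fix $\delta<\delta_0$ satisfying the same inequalities. We can then fix $s\ge0$ with
\begin{equation}\label{eq:s}
n-\delta<s<\min\{3\delta-n,\ n-\beta\}.
\end{equation}
Finally let $\gamma=\delta-\frac12>0$. By the choice of $m_0$ and $\delta$, the number $\gamma$ can be made arbitrarily close to $\gamma_*$.

\subsection{The random operators}

We call a centered Gaussian field $\phi$ on $\T$ \emph{admissible} if $\E|\phi_p|^2$ is rapidly decreasing and
\begin{equation}\label{eq:adm}
|\E[\phi_p\overline{\phi_q}]|+|\E[\phi_p\phi_{-q}]|\le C_N\jb{p-q}^{-N}\jb q^{-m_0}\quad\text{for all }N.
\end{equation}
The estimates below depend on $\phi$ only through the constants $C_N$. Put $c[\phi]=0$ if $m>d-2n$, and $c[\phi]=\E[\phi\,R_*\phi]$ otherwise. By \eqref{eq:cov}, the fields $\rho_\eps$ are admissible uniformly in $\eps$, and $c[\rho_\eps]=c_\eps$.

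We identify functions with multiplication operators, and operators with their matrices $X(\xi,\xi')$ in the Fourier basis. Let $\Pi_\mu$ be the projection onto the frequencies $|\xi|\le\mu$, where $\mu\ge1$. In the next three lemmas $\phi$ is admissible.

\begin{lemma}\label{lm:tensor}
Let $X(\xi,\xi')=\sum_{p_1,\dots,p_l}h(\xi,\xi',p)\wick{\phi_{p_1}\cdots\phi_{p_l}}$, where $h$ is deterministic and
\[
|h(\xi,\xi',p)|\lesssim\jb{\xi-\xi'-p_1-\dots-p_l}^{-d-1}H(p)\quad\text{for }|\xi|,|\xi'|\le\mu .
\]
Then $\|\Pi_\mu X\Pi_\mu\|_{L^r(\Omega)}\lesssim\mu^\eta\|\widetilde H\|_{\ell^2}$, where $\widetilde H(p)=H(p)\prod_k\jb{p_k}^{-m_0/2}$.
\end{lemma}

\begin{proof}
Replace $X$ by $\Pi_\mu X\Pi_\mu$. For an integer $r$, expand $\E\operatorname{tr}(X^*X)^r$ by Wick's theorem and take absolute values. For fixed $p$ variables, the product of the first factors in the bounds for $h$ has sum $O(\mu^d)$ over the $2r$ matrix indices.

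By \eqref{eq:adm}, a pair $(p,p')$ contributes $\lesssim\jb p^{-m_0/2}\jb{p'}^{-m_0/2}\jb y^{-d-1}$, where $y=p\pm p'$. Fix $y$ for each pair. What remains is the sum of a product of $2r$ translated and reflected copies of $\widetilde H$, in which each variable occurs in exactly two different factors. Repeated use of the Cauchy--Schwarz inequality bounds it by $\|\widetilde H\|_{\ell^2}^{2r}$. The sums over the variables $y$ converge, so $\E\|X\|^{2r}\lesssim\mu^d\|\widetilde H\|_{\ell^2}^{2r}$. Now take $r$ large.
\end{proof}

\begin{lemma}\label{lm:three}
Let $c=c[\phi]$ and $w(\xi)=\mu+|\xi|$. Let $g$ be a deterministic Fourier multiplier with $|g|\lesssim w^{-2n}$, and with $|g(\xi)-|\xi|^{-2n}|\lesssim\mu^2|\xi|^{-2n-2}$ for $|\xi|\ge\mu$. Then the operators
\[
X_1=\phi,\qquad X_2=\phi g\phi-c,\qquad X_3=\phi g\phi g\phi-cg\phi-\phi gc
\]
satisfy $\|\Pi_\mu X_l\Pi_\mu\|_{L^r(\Omega)}\lesssim\mu^{2n-l\delta_0+\eta}$ for $l=1,2,3$.
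\end{lemma}

\begin{proof}
Since $d-m_0=4n-2\delta_0>0$ and $\beta<\delta_0$, we have
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_{|p-z|\le2\mu}\jb p^{-m_0}\lesssim\mu^{4n-2\delta_0}\Big(\frac{w(z)}\mu\Big)^{2\beta},\\
\sum_p\jb p^{-m_0}w(p)^{-4n}\Big(\frac{w(p)}\mu\Big)^{2\beta}\lesssim\mu^{-2\delta_0}.
\end{gathered}
\end{equation}
We expand $X_l$ in Wick products and treat the parts in turn.

\emph{The part of degree $l$.} Lemma \ref{lm:tensor} applies with $H$ equal to the indicator function of $|p_1+\dots+p_l|\le2\mu$ multiplied by
\[
1,\qquad w(p_2)^{-2n},\qquad w(p_1)^{-2n}w(p_3)^{-2n}
\]
for $l=1,2,3$, respectively. Use the first bound in \eqref{eq:sums} for the variable that carries no factor $w$, and the second bound for the others. For $l=3$ use also $w(p_1+p_3)\le w(p_1)w(p_3)/\mu$. The result is $\|\widetilde H\|_{\ell^2}^2\lesssim\mu^{4n-2l\delta_0}$, as required.

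\emph{The mean $\Sigma=\E X_2$.} With $y=\xi-\xi'$, we claim that
\begin{equation}\label{eq:self}
|\Sigma(\xi,\xi')|\lesssim\jb y^{-N}\mu^{2n-2\delta_0}\quad\text{if }\min\{|\xi|,|\xi'|\}\le\mu .
\end{equation}
By Schur's test this completes the case $l=2$. Let $k_y(q)=\E[\phi_{y-q}\phi_q]$, so that $|k_y(q)|\lesssim\jb y^{-N}\jb q^{-m_0}$. In particular, losses of fixed powers of $\jb y$ are harmless.

If $\delta_0>n$, then $c=0$ and $\Sigma(\xi,\xi')=\sum_qk_y(q)g(\xi'+q)$. The claim follows from $|g(\xi'+q)|\lesssim\jb y^{2n}w(q)^{-2n}$ and $\sum_q\jb q^{-m_0}w(q)^{-2n}\lesssim\mu^{2n-2\delta_0}$.

If $\delta_0<n$, the symmetry $k_y(q)=k_y(y-q)$ gives
\[
\Sigma(\xi,\xi')=\frac12\sum_qk_y(q)\big[g(\xi'+q)+g(\xi-q)-R_*(q)-R_*(y-q)\big].
\]
Let $\lambda=\mu\jb y$, so that $|\xi|,|\xi'|,|y|\le2\lambda$. For $|q|\le10\lambda$, estimate the four terms separately, using
\[
\mu^{-2n}\sum_{|q|\le10\lambda}\jb q^{-m_0}+\sum_{|q|\le10\lambda}\jb q^{-m_0-2n}\lesssim\jb y^{2n}\lambda^{2n-2\delta_0}.
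\]
For $|q|>10\lambda$ the bracket equals
\[
|q+\xi'|^{-2n}+|q-\xi|^{-2n}-|q|^{-2n}-|q-y|^{-2n}+O(\lambda^2|q|^{-2n-2}).
\]
In the Taylor expansion about $q$, the constant terms cancel. The linear terms also cancel, because $\xi'-\xi+y=0$. Hence the bracket is $O(\lambda^2|q|^{-2n-2})$. Since $\delta_0>n-1$, its sum against $\jb q^{-m_0}$ is $O(\lambda^{2n-2\delta_0})$. This proves \eqref{eq:self}.

\emph{The part of $X_3$ of degree one.} It consists of $\Sigma g\phi+\phi g\Sigma$ and the term in which the two outer factors are paired. With $y=\xi-\xi'-p$, the coefficient of $\phi_p$ is
\begin{align*}
&\Sigma(\xi,\xi'+p)g(\xi'+p)+g(\xi-p)\Sigma(\xi-p,\xi')\\
&\qquad+\sum_qk_y(q)\,g(\xi-y+q)\,g(\xi'+q).
\end{align*}
For $|\xi|,|\xi'|\le\mu$ this is $O(\jb y^{-N}\mu^{-2\delta_0})$ by \eqref{eq:self} and \eqref{eq:sums}. Since $w(p)\lesssim\mu\jb y$, Lemma \ref{lm:tensor} applies with $H=\mu^{2n-2\delta_0}w^{-2n}$. By \eqref{eq:sums}, $\|\widetilde H\|_{\ell^2}^2\lesssim\mu^{4n-6\delta_0}$.
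\end{proof}

Near the sphere $|\xi|=K$ we need a weighted estimate.

\begin{lemma}\label{lm:shell}
The operator $X=\omega^{-1/2}\Pi_{2K}\,\phi\,\Pi_{2K}\,\omega^{-1/2}$ satisfies
\[
\|X\|_{L^r(\Omega)}\lesssim K^{(d-1-m_0)/2+\eta}.
\]
\end{lemma}

\begin{proof}
A spherical shell of width one contains $O(\lambda^{d-1})$ lattice points of any ball of radius $\lambda\ge1$. Since $m_0<d-1$, summing over dyadic $\lambda$ and then over shells gives
\begin{equation}\label{eq:shell}
\sup_{|\xi'|\le2K}\sum_{|\xi|\le2K}\omega(\xi)^{-1}\jb{\xi-\xi'}^{-m_0}\lesssim K^{d-1-m_0}\log K .
\end{equation}
Write $\E\operatorname{tr}(X^*X)^r$ as a sum over pairings of $\{1,\dots,2r\}$ and over paths $\xi_0,\dots,\xi_{2r}=\xi_0$ in $|\xi|\le2K$, with steps $p_k=\xi_k-\xi_{k-1}$. Each term is bounded by a constant times
\[
\prod_{k=1}^{2r}\omega(\xi_k)^{-1}\prod_{\text{pairs }k<k'}\jb{p_k}^{-m_0}\jb{p_k\pm p_{k'}}^{-d-1}.
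\]
Drop the constraint $\xi_{2r}=\xi_0$ and sum in the order $\xi_{2r},\dots,\xi_0$. The later index of each pair contributes $O(1)$, the earlier index contributes \eqref{eq:shell}, and $\xi_0$ contributes $O(K^d)$. Thus $\E\|X\|^{2r}\lesssim K^d(K^{d-1-m_0}\log K)^r$, and we take $r$ large.
\end{proof}

\subsection{Factorization of the integral equation}\label{sec:fact}

Let $\kappa\in[K,K+1]$. Put $P_0=\Pi_{2K}$ and $P_i=\Pi_{2^{i+1}K}-\Pi_{2^iK}$ for $i\ge1$, and define
\[
|f|_0=\|\omega^{1/2}P_0f\|_{L^2},\qquad|f|_i=K^{1/2}2^{ni}\|P_if\|_{L^2}\quad(i\ge1).
\]
Let $\cH^\alpha$ be the space $H^{n+\alpha}(\T)$ with the norm $\|f\|_{\cH^\alpha}^2=\sum_i4^{\alpha i}|f|_i^2$. Since $|(u_0)_\xi|\lesssim\jb{\xi-\kappa\theta}^{-N}$, we have $\|u_0\|_{\cH^s}\lesssim1$. Also
\begin{equation}\label{eq:L2}
\|P_if\|_{L^2}\le2^{-(n-s)i}\|f\|_{\cH^{-s}} .
\end{equation}

For an operator $X$, or just an array of blocks $X_{ij}=P_iXP_j$, write $X_>=\sum_{i>j}X_{ij}$ and $X_\le=\sum_{i\le j}X_{ij}$. Let $[X]_{ij}$ be the norm of $X_{ij}$ from $|\cdot|_j$ to $|\cdot|_i$, and put
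\[
\tn X_l=\sup_{i,j\ge0}2^{l\delta(i\vee j)-n|i-j|}[X]_{ij},\qquad l=1,2,3 .
\]
Let $\mathcal B$ be the Banach space of triples $(T,Z,Y)$ with the norm $\max\{\tn T_1,\tn Z_2,\tn Y_3\}$. To smooth functions $\phi,c$ on $\T$ we attach the triple
\begin{equation}\label{eq:triple}
T=R\phi,\qquad Z=T_\le T_>-Rc,\qquad Y=Z_\le T_>+T_\le Z_>
\end{equation}
and the number $\cN=\max\{\tn T_1,\tn Z_2^{1/2},\tn Y_3^{1/3}\}$. The triple of $(t\phi,t^2c)$ is $(tT,t^2Z,t^3Y)$.

\begin{lemma}\label{lm:triple}
If $\phi$ is admissible and $c=c[\phi]$, then the suprema over $\kappa\in[K,K+1]$ of $\tn T_1$, $\tn Z_2$, $\tn Y_3$ have $L^r(\Omega)$ norms $\lesssim K^{-\gamma}$, $K^{-2\gamma}$, $K^{-3\gamma}$, respectively.
\end{lemma}

\begin{proof}
Fix $i,j$, and let $\nu=i\vee(j+1)$ and $g=R\sum_{k\ge\nu}P_k$. By Lemma \ref{lm:R}, $g$ satisfies the hypotheses of Lemma \ref{lm:three} with $\mu=2^{\nu+1}K$. From \eqref{eq:triple},
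\begin{align*}
Z_{ij}&=\sum_{k\ge\nu}T_{ik}T_{kj}-(Rc)_{ij},\\
(Z_\le T_>)_{ij}&=\sum_{k>k'\ge\nu}T_{ik}T_{kk'}T_{k'j}-\sum_{k'\ge\nu}(Rc)_{ik'}T_{k'j},\\
(T_\le Z_>)_{ij}&=\sum_{k'\ge k\ge\nu}T_{ik}T_{kk'}T_{k'j}-\sum_{k\ge\nu}T_{ik}(Rc)_{kj}.
\end{align*}
Hence $T_{ij},Z_{ij},Y_{ij}$ are the operators $P_iRX_lP_j$ for $l=1,2,3$.

Let $\iota\in\{0,1,2\}$ be the number of zeros among $i,j$. By Lemma \ref{lm:R},
\[
[RX_l]_{ij}\lesssim K^{\iota/2-2n}2^{-n(i+j)}\|\Pi_\mu X_l\Pi_\mu\| .
\]
Take $2\eta\le\delta_0-\delta$. If $\iota\le l$, then Lemma \ref{lm:three} gives
\begin{equation}\label{eq:block}
\big\|[RX_l]_{ij}\big\|_{L^r(\Omega)}\lesssim K^{-l\gamma}\,2^{n|i-j|-(l\delta+\eta)(i\vee j)} .
\end{equation}
The only other case is $l=1$, $i=j=0$. There Lemmas \ref{lm:R} and \ref{lm:shell} give the bound $K^{1-2n+(d-1-m_0)/2+\eta}=K^{1/2-\delta_0+\eta}$, so \eqref{eq:block} holds again.

These estimates are uniform for $|\kappa-K|\le2$, and the blocks are holomorphic in $\kappa$. By Cauchy's formula on $|\kappa-K|=2$, \eqref{eq:block} also holds with a supremum over $\kappa\in[K,K+1]$ inside the norm. Finally, bound the supremum over $i,j$ by the sum.
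\end{proof}

The next lemma is deterministic. It shows that the solution depends continuously on the triple.

\begin{lemma}\label{lm:det}
There are $b_0\in(0,1)$ and a bounded, Lipschitz, holomorphic map $\mathcal U$ from the closed ball of radius $b_0$ in $\mathcal B$ to $\mathcal L(\cH^s,\cH^{-s})$, with all constants independent of $K$, such that the following holds. If $\phi,c$ are smooth and $|t|\cN\le b_0$, then \eqref{eq:LST} with $V=t\phi+t^2c$ has the unique solution
\[
u=\mathcal U(tT,t^2Z,t^3Y)u_0 .
\]
\end{lemma}

\begin{proof}
The norm of $X:\cH^{\alpha}\to\cH^{\alpha'}$ is at most $\sum_{i,j}2^{\alpha'i-\alpha j}[X]_{ij}$. For a triple of norm at most one, the summands are bounded as follows, because $0\le s\le n$:
\begin{align*}
T_>:\cH^{-s}\to\cH^{-s},\quad T_\le:\cH^s\to\cH^s&\qquad\text{by }2^{(n-s-\delta)(i\vee j)},\\
Z_>:\cH^{-s}\to\cH^0,\quad Z_\le:\cH^0\to\cH^s&\qquad\text{by }2^{(n-2\delta)(i\vee j)},\\
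Y:\cH^{-s}\to\cH^s&\qquad\text{by }2^{(n+s-3\delta)(i\vee j)}.
\end{align*}
All three sums converge, by \eqref{eq:s} and $\delta>n/2$. For small $b_0$, Neumann series therefore define $\Gamma=(1+T_>)^{-1}$ on $\cH^{-s}$ and $\Gamma'=(1+T_\le)^{-1}$ on $\cH^s$. The operator
\[
S=\Gamma'Z_\le+Z_>\Gamma-\Gamma'Y\Gamma
\]
then has norm at most $1/2$ on $\cH^0$. The map $\mathcal U=\Gamma(1-S)^{-1}\Gamma'$ is bounded, Lipschitz and holomorphic.

For the last assertion we may take $t=1$. Since $\phi$ and $c$ are smooth, each of $T_>,T_\le,Z_>,Z_\le$ gains $2n\ge2s$ derivatives on every Sobolev space, so all compositions below are defined. From $\Gamma=1-T_>\Gamma$ and $\Gamma'=1-\Gamma'T_\le$ we get
\[
\Gamma'Z\Gamma=\Gamma'Z_\le(1-T_>\Gamma)+(1-\Gamma'T_\le)Z_>\Gamma=S .
\]
Moreover,
\[
1+R(\phi+c)=(1+T_\le)(1+T_>)-Z .
\]
Every solution of \eqref{eq:LST} is smooth. Thus $u$ solves \eqref{eq:LST} if and only if $u=\Gamma v$, where $v\in\cH^0$ solves $(1-S)v=\Gamma'u_0$.
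\end{proof}

\subsection{Well-posedness of the direct problem}

\begin{theorem}\label{tm:direct}
Let $m>m_*$. Almost surely there is $\kappa_*$ such that the following holds for all $\kappa\ge\kappa_*$, $\theta\in\Sd$ and $|t|\le1$.
\begin{itemize}
\item[(i)] For every $\eps$, the scattering problem with the potential \eqref{eq:V} has a unique solution $u^\eps$. It is holomorphic in $t$.
\item[(ii)] As $\eps\to0$, $u^\eps$ converges in $L^2_{\rm loc}(\R^d)$ to $u=u^{\rm i}-G_\kappa*f$, where $f$ is a distribution supported in $\overline D$. The far-field patterns converge uniformly in $t$.
\item[(iii)] If $m>d-2n$ and $t=1$, then $u$ is the unique solution in $H^n_{\rm loc}(\R^d)$ of $u+G_\kappa*(\rho u)=u^{\rm i}$.
\end{itemize}
Two choices of the mollifier $\chi$ give almost surely the same limit for large $\kappa$.
\end{theorem}

\begin{proof}
Let $\vartheta=\min\{1,(m-m_0)/2\}$. Since $|\widehat\chi(\eps p/2)-\widehat\chi(\eps p)|\lesssim(\eps|p|)^\vartheta$, the fields
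\[
\phi^z=\rho_\eps+z(\rho_{\eps/2}-\rho_\eps),\qquad z\in\mathbb C,\quad|z|\le\eps^{-\vartheta},
\]
are admissible uniformly in $z$ and $\eps$. The triple of $(\phi^z,c[\phi^z])$ is a polynomial of degree at most three in $z$. By Cauchy's estimates, the difference of its values at $z=1$ and $z=0$ obeys the bounds of Lemma \ref{lm:triple} with an extra factor $\eps^\vartheta$.

Multiply these differences by $\eps^{-\vartheta/2}$, sum over dyadic $\eps$, and apply the Borel--Cantelli lemma in $K$. Almost surely, for all large $K$, all $\kappa\in[K,K+1]$ and all $\eps$, the triple of $(\rho_\eps,c_\eps)$ has $\cN\le K^{-\gamma/2}$ and lies within $\eps^{\vartheta/2}$ of a limit in $\mathcal B$.

Lemma \ref{lm:det} now gives (i). Together with \eqref{eq:L2}, it shows that the solutions on $\T$ converge in $L^2(\T)$ at the rate $\eps^{\vartheta/2}$. By \eqref{eq:source}, $V_\eps u^\eps$ converges in $H^{-2n}$ to a distribution $f$ supported in $\overline D$. With \eqref{eq:LS} and \eqref{eq:far}, this gives (ii). Independence of $\chi$ follows from the same argument, with $\rho_{\eps/2}$ replaced by the other mollification at scale $\eps$.

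In case (iii) we have $\delta_0>\delta>n$. Apply Lemma \ref{lm:three} with $l=1$ to $\rho_\eps$ and to $\eps^{-\vartheta}(\rho_{\eps/2}-\rho_\eps)$, and sum over blocks. Since $2n-\delta_0<n$, multiplication by $\rho_\eps$ converges almost surely in $\mathcal L(H^n(\T),H^{-n}(\T))$. The limit is the continuous extension of multiplication by $\rho$ on smooth functions. Also $\|T\|_{\mathcal L(\cH^0)}\lesssim\tn T_1$, so $\|R\rho_\eps\|_{\mathcal L(\cH^0)}\le1/2$ for large $K$ and all $\eps$. Hence $1+R\rho$ is invertible on $H^n(\T)$, and the limit on $\T$ is $(1+R\rho)^{-1}u_0$. The correspondence of subsection \ref{sec:torus} gives (iii).
\end{proof}

We take the limit at $t=1$ as the solution of \eqref{eq:model}--\eqref{eq:rad}. In the range of \cite[Theorem 3.1]{LLWY} it is the solution constructed there, since for large $\kappa$ both are the sum of the Born series.

Write $A^\eps(t,\kappa,\theta)$ and $A(t,\kappa,\theta)$ for the backscattering amplitudes of $u^\eps$ and $u$. The proof and \eqref{eq:source} give the following. Almost surely, for large $K$, $\kappa\in[K,K+1]$ and all $\theta,\eps$, the function $A^\eps$ is holomorphic for $|t|<b_0K^{\gamma/2}$, and
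\begin{equation}\label{eq:Abound}
\sup_{|t|<b_0K^{\gamma/2}}|A^\eps|\lesssim K^{2n},\qquad\sup_{|t|\le1}|A^\eps-A|\lesssim K^{2n}\eps^{\vartheta/2}.
\end{equation}

\section{The inverse scattering problem}\label{sec:inverse}

We expand the amplitude in powers of $t$, compute the frequency averages of the first term, and show that the remaining terms are negligible.

\subsection{The Born sequence}

Let $\phi,c$ be smooth on $\T$ and $V=t\phi+t^2c$. For small $t$ the solution of \eqref{eq:LST} is $u=\sum_{a\ge0}t^au_a$, and $\int_\T Vuu_0\,dx=\sum_{j\ge1}t^jA_j(\phi)$. With $u_{-1}=0$, the coefficients for $a,j\ge1$ are
\begin{equation}\label{eq:Born}
u_a=-R(\phi u_{a-1}+cu_{a-2}),\qquad A_j(\phi)=\int_\T(\phi u_{j-1}+cu_{j-2})u_0\,dx .
\end{equation}
For $c=c_\eps$, the numbers $A_j(\rho_\eps)$ are the Taylor coefficients of $A^\eps$. In particular $A_1(\rho_\eps)=\widehat{\rho_\eps}(-2\kappa\theta)$.

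Since the symbol of $R$ is even, $R$ is symmetric for the bilinear pairing on $\T$. The derivative of $\int_\T u_0V(1+RV)^{-1}u_0\,dx$ with respect to $V$ in a direction $h$ is therefore $\int_\T hu^2\,dx$. With $c$ held fixed, this gives
\begin{equation}\label{eq:deriv}
\frac{\partial A_j}{\partial\phi_p}=\sum_{a+b=j-1}\int_\T e^{\ii p\cdot x}u_au_b\,dx .
\end{equation}
Lemma \ref{lm:det} and Cauchy's estimates give $\|u_a\|_{\cH^{-s}}\lesssim(\cN/b_0)^a$, whatever the size of $\cN$. If $\phi$ is admissible and $c=c[\phi]$, then \eqref{eq:L2} and Lemma \ref{lm:triple} yield, for each fixed $a$,
\begin{equation}\label{eq:ua}
\E\|P_iu_a\|_{L^2}^2\lesssim4^{-(n-s)i}K^{-2a\gamma},\qquad i\ge0 .
\end{equation}

\subsection{Analysis of the leading term}

Define
\begin{align*}
I^c(Q,\tau,\hat x)&=\frac1Q\int_Q^{2Q}\kappa^m\,\widehat\rho(2(\kappa+\tau)\hat x)\,\overline{\widehat\rho(2\kappa\hat x)}\,d\kappa,\\
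I^r(Q,\tau,\hat x)&=\frac1Q\int_Q^{2Q}\kappa^m\,\widehat\rho(2(\kappa+\tau)\hat x)\,\widehat\rho(-2\kappa\hat x)\,d\kappa .
\end{align*}
The following is a uniform and quantitative form of \cite[Theorem 4.1]{LLWY}; see also \cite{CHL,WXZ}.

\begin{theorem}\label{tm:lead}
Almost surely, for every $\tau_0$, uniformly in $\tau\in[0,\tau_0]$ and $\hat x\in\Sd$,
\[
I^\bullet(Q,\tau,\hat x)=2^{-m}\widehat{a^\bullet}(2\tau\hat x)+O(Q^{-1/2+\eta}),\qquad\bullet\in\{c,r\}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:cov}, $\E I^\bullet=2^{-m}\widehat{a^\bullet}(2\tau\hat x)+O(Q^{-1})$. By Wick's theorem and \eqref{eq:cov}, the covariance of the integrands at $\kappa,\kappa'\in[Q,2Q]$ is $O(\jb{\kappa-\kappa'}^{-2})$. Hence $\E|I^\bullet-\E I^\bullet|^2\lesssim Q^{-1}$.

For large $k$, \eqref{eq:cov} gives $\E\|\rho\|_{H^{-k}}^2<\infty$, and compact support gives $|\widehat\rho(\xi)|+|\nabla\widehat\rho(\xi)|\lesssim\jb\xi^k\|\rho\|_{H^{-k}}$. Thus Lemma \ref{lm:net} applies to $I^\bullet-\E I^\bullet$, with the parameter $(Q-K,\tau,\hat x)\in[0,1]\times[0,\tau_0]\times\Sd$. It suffices to take integer $\tau_0$.
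\end{proof}

\subsection{Analysis of the residual term}

The following estimate is the central step.

\begin{lemma}\label{lm:Aj}
Fix $j\ge2$ and $M\ge1$, and let $c=c_\eps$. Uniformly for $K^{-M}\le\eps\le1$, $\kappa\in[K,K+1]$ and $\theta\in\Sd$,
\[
\E|A_j(\rho_\eps)|^2\lesssim K^{-m-2(j-1)\gamma+\eta}.
\]
\end{lemma}

\begin{proof}
In this proof, exponents $C$ may depend on $j$ and $M$ but not on $N$. Put $\lambda(p)=\jb p^{-m/2}|\widehat\chi(\eps p)|$. By \eqref{eq:cov}, the field $\phi=\rho_\eps$ satisfies
\begin{equation}\label{eq:lam}
|\E[\phi_p\overline{\phi_q}]|+|\E[\phi_p\phi_{-q}]|\lesssim\jb{p-q}^{-N}\lambda(p)\lambda(q).
\end{equation}
By Schur's test, its covariance matrix is at most $C_0\operatorname{diag}(\lambda(p)^2)$ as a quadratic form, with $C_0$ independent of $\eps$.

On an enlarged probability space, let $W_p$ be circularly symmetric complex Gaussian variables with $\E|W_p|^2=C_0\lambda(p)^2$, independent of each other and of $\rho$. Put $W=\sum_pW_pe^{\ii p\cdot x}$. The field $\phi=\rho_\eps+W$ also satisfies \eqref{eq:lam}, so it is uniformly admissible. Since $\E[W_pW_q]=0$ for all $p,q$, it has the same counterterm: $c[\rho_\eps+W]=c$. For both fields, Wick's theorem gives
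\begin{equation}\label{eq:mom}
\Big|\E\prod_k\phi_{p_k}\prod_l\overline{\phi_{q_l}}\Big|\lesssim\Big\langle\sum_kp_k-\sum_lq_l\Big\rangle^{-N}\prod_k\lambda(p_k)\prod_l\lambda(q_l).
\end{equation}
Since $\eps\ge K^{-M}$, we also have
\begin{equation}\label{eq:crude}
\begin{gathered}
\sum_p\lambda(p)\lesssim K^C,\qquad|c_y|\lesssim K^C\jb y^{-N},\\
|(u_0)_z|\lesssim\jb{z-\kappa\theta}^{-N},\qquad|R_\kappa|\lesssim1 .
\end{gathered}
\end{equation}
In particular, all series below converge absolutely in every $L^r(\Omega)$.

\emph{Step 1: a Poincar\'e inequality for the high modes.} For smooth deterministic $h$, write
\[
F(h)=\E A_j(\rho_\eps+h)=\sum_{l=0}^j\ \sum_{p_1,\dots,p_l}f_l(p)\,h_{p_1}\cdots h_{p_l}
\]
with symmetric $f_l$. By Wick's theorem, with $\phi=\rho_\eps$,
\begin{gather*}
A_j(\rho_\eps)=\sum_l\sum_pf_l(p)\wick{\phi_{p_1}\cdots\phi_{p_l}},\\
\E|A_j(\rho_\eps)|^2=\sum_ll!\sum_{p,q}f_l(p)\overline{f_l(q)}\prod_{k=1}^l\E[\phi_{p_k}\overline{\phi_{q_k}}].
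\end{gather*}
The bound on the covariance matrix passes to its tensor powers. Hence
\[
\E|A_j(\rho_\eps)|^2\le\sum_ll!\sum_p|f_l(p)|^2\prod_{k=1}^lC_0\lambda(p_k)^2=\E|F(W)|^2 .
\]

Let $W^{\rm lo}$ be the part of $W$ with $|p|\le K/j$. Distinct monomials in the $W_p$ are orthogonal. If a monomial $P$ has degree $k$ in $W_p$, then $C_0\lambda(p)^2\E|\partial P/\partial W_p|^2=k\,\E|P|^2$. Every monomial of $F(W)-F(W^{\rm lo})$ contains some $W_p$ with $|p|>K/j$. Therefore, by Jensen's inequality for the expectation over $\rho$,
\begin{equation}\label{eq:poinc}
\E|A_j(\rho_\eps)|^2\le\E|F(W^{\rm lo})|^2+C_0\sum_{|p|>K/j}\lambda(p)^2\,\E\Big|\frac{\partial A_j}{\partial\phi_p}(\rho_\eps+W)\Big|^2 .
\end{equation}

\emph{Step 2: the low modes.} By \eqref{eq:Born}, $A_j(\rho_\eps+W^{\rm lo})$ is a finite sum of series with bounded coefficients in the monomials
\[
(u_0)_z(u_0)_{z'}\prod c_{y_k}\prod(\rho_\eps)_{p_k}\prod W^{\rm lo}_{q_k},
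\]
where all the frequencies add up to zero. There are at most $j$ frequencies $q_k$, so $|\sum q_k|\le K$. Since $|2\kappa\theta|\ge2K$, it follows that
\[
|z-\kappa\theta|+|z'-\kappa\theta|+\Big|\sum y_k\Big|+\Big|\sum p_k\Big|\ge K .
\]
Take the expectation over $\rho$ and use \eqref{eq:mom} and \eqref{eq:crude}. This gives $|F(W^{\rm lo})|\lesssim K^{C-N}(1+\sum_q|W_q|)^j$. So the first term on the right of \eqref{eq:poinc} decays faster than any power of $K$.

\emph{Step 3: the high modes.} Let $u_a$, $a<j$, be the Born sequence of $(\rho_\eps+W,c)$. Its Fourier coefficient $(u_a)_\xi$ is a finite sum of series with bounded coefficients in the monomials $(u_0)_z\prod c_{y_k}\prod\phi_{p_k}$ whose frequencies add up to $\xi$. Thus \eqref{eq:mom} and \eqref{eq:crude} give
\[
\sum_{\xi,\xi'}\jb{\xi-\xi'}^N\big|\E[(u_a)_\xi\overline{(u_a)_{\xi'}}]\big|\lesssim K^C .
\]
Expand $\E|P_iu_a(x)|^2$ as a double Fourier series. Use the last bound where $|\xi-\xi'|>K^{\eta/d}$, and the Cauchy--Schwarz inequality elsewhere. With \eqref{eq:ua} and large $N$, we obtain, uniformly in $i$ and $x$,
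\[
\E|P_iu_a(x)|^2\lesssim K^\eta\,\E\|P_iu_a\|_{L^2}^2+K^{C-N\eta/d}\lesssim K^{-2a\gamma+\eta}.
\]

Now let $a+b=j-1$. We use \eqref{eq:hyper}, then this pointwise bound for the factor of lower frequency and \eqref{eq:ua} for the other factor:
\begin{align*}
\E\|(P_iu_a)(P_ku_b)\|_{L^2}^2&\lesssim\int_\T\E|P_iu_a(x)|^2\,\E|P_ku_b(x)|^2\,dx\\
&\lesssim K^{-2(j-1)\gamma+\eta}\,4^{-(n-s)(i\vee k)} .
\end{align*}
This product has frequencies $|p|\le2^{(i\vee k)+2}K$. For $|p|>K/j$ we have $\lambda(p)\lesssim K^{-m/2}(1+|p|/K)^\beta$. By \eqref{eq:deriv}, Parseval's identity and Minkowski's inequality, the last sum in \eqref{eq:poinc} is
\[
\lesssim K^{-m-2(j-1)\gamma+\eta}\Big(\sum_{i,k\ge0}2^{(\beta+s-n)(i\vee k)}\Big)^2 .
\]
The series converges by \eqref{eq:s}.
\end{proof}

\begin{theorem}\label{tm:res}
Let $m>m_*$. Almost surely, for every $\gamma'<\gamma_*$,
\[
\sup_{|t|\le1,\ \theta\in\Sd}\big|A(t,\kappa,\theta)-t\,\widehat\rho(-2\kappa\theta)\big|=O(\kappa^{-m/2-\gamma'})\qquad\text{as }\kappa\to\infty .
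\]
\end{theorem}

\begin{proof}
It suffices to treat one $\gamma'$. Choose the exponents of section \ref{sec:direct} with $\gamma>\gamma'$. For each $K$, let $\eps$ be the dyadic number in $[K^{-M},2K^{-M})$. Fix $M$ and an integer $J$ so large that
\[
K^{2n}\eps^{\vartheta/2}+K^{2n-J\gamma/2}\lesssim K^{-m/2-\gamma}.
\]
By uniform convergence in $t$, the first Taylor coefficient of $A$ is $\widehat\rho(-2\kappa\theta)$. By \eqref{eq:Abound} and Cauchy's estimates, it differs from $A_1(\rho_\eps)$ by $O(K^{2n}\eps^{\vartheta/2})$, and $\sum_{j>J}|A_j(\rho_\eps)|\lesssim K^{2n-J\gamma/2}$. Hence, almost surely, for large $K$, $\kappa\in[K,K+1]$ and $|t|\le1$,
\[
|A(t,\kappa,\theta)-t\,\widehat\rho(-2\kappa\theta)|\lesssim K^{-m/2-\gamma}+\sum_{j=2}^J|A_j(\rho_\eps)| .
\]
Lemma \ref{lm:R} gives $|\partial_\kappa R_\kappa|\lesssim1$, and $\sum_z|\nabla_{\kappa,\theta}(u_0)_z|\lesssim K$. By \eqref{eq:Born} and \eqref{eq:crude}, the Lipschitz constant of $A_j(\rho_\eps)$ in $(\kappa,\theta)$ therefore has expectation bounded by a power of $K$. Lemmas \ref{lm:Aj} and \ref{lm:net} show that the finite sum is almost surely $O(K^{-m/2-\gamma+2\eta})$, uniformly in $\kappa$ and $\theta$.
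\end{proof}

\subsection{Uniqueness of the inverse problem}

We can now prove the main result.

\begin{theorem}\label{tm:main}
Let $n\ge1$ and $d\in\{2,3\}$, and let $\rho$ satisfy Assumption \ref{as} with
\[
m>m_*=\max\{d/2-2n,\ d-3n\}.
\]
Let $u^\infty$ be the far-field pattern of the solution given by Theorem \ref{tm:direct} at $t=1$. With probability one, the following statements hold.
\begin{itemize}
\item[(i)] For every $\tau_0>0$ and $0<\alpha<\min\{1/2,\gamma_*\}$, uniformly in $\tau\in[0,\tau_0]$ and $\hat x\in\Sd$, as $Q\to\infty$,
\begin{align}
&\frac1Q\int_Q^{2Q}\kappa^{m+4n-d-1}u^\infty(\hat x,-\hat x,\kappa+\tau)\,\overline{u^\infty(\hat x,-\hat x,\kappa)}\,d\kappa\notag\\
&\hspace{4cm}=\frac{|C_d|^2}{n^22^m}\,\widehat{a^c}(2\tau\hat x)+O(Q^{-\alpha}),\label{eq:main1}\\
&\frac1Q\int_Q^{2Q}\kappa^{m+4n-d-1}u^\infty(\hat x,-\hat x,\kappa+\tau)\,u^\infty(-\hat x,\hat x,\kappa)\,d\kappa\notag\\
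&\hspace{4cm}=\frac{C_d^2}{n^22^m}\,\widehat{a^r}(2\tau\hat x)+O(Q^{-\alpha}).\label{eq:main2}
\end{align}
\item[(ii)] If $a^c\not\equiv0$, then for every $\hat x\in\Sd$,
\[
m=d+1-4n-\lim_{Q\to\infty}\frac1{\log Q}\log\Big(\frac1Q\int_Q^{2Q}|u^\infty(\hat x,-\hat x,\kappa)|^2d\kappa\Big).
\]
\item[(iii)] Let $\Theta\subset\Sd$ be a set on which no nonzero homogeneous polynomial vanishes identically. The limits in \eqref{eq:main1} and \eqref{eq:main2}, for $\hat x\in\Theta$ and $\tau$ in a bounded infinite set, determine $a^c$ and $a^r$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $A_\pm(\kappa)=A(1,\kappa,\mp\hat x)$. By \eqref{eq:far}, the two integrands in (i) equal
\[
\frac{|C_d|^2}{n^2}\kappa^mA_+(\kappa+\tau)\overline{A_+(\kappa)}\qquad\text{and}\qquad\frac{C_d^2}{n^2}\kappa^mA_+(\kappa+\tau)A_-(\kappa),
\]
up to a factor $1+O(Q^{-1})$. By Theorem \ref{tm:res},
\[
A_\pm(\kappa)=\widehat\rho(\pm2\kappa\hat x)+O(\kappa^{-m/2-\alpha}).
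\]
Theorem \ref{tm:lead} with $\tau=0$ gives $Q^{-1}\int_Q^{4Q}\kappa^m|\widehat\rho(\pm2\kappa\hat x)|^2d\kappa=O(1)$. By the Cauchy--Schwarz inequality, the two averages are therefore $n^{-2}|C_d|^2I^c+O(Q^{-\alpha})$ and $n^{-2}C_d^2I^r+O(Q^{-\alpha})$. Theorem \ref{tm:lead} now gives (i).

If $a^c\not\equiv0$, then $\widehat{a^c}(0)>0$. By \eqref{eq:main1} with $\tau=0$, the average in (ii) is comparable to $Q^{-(m+4n-d-1)}$ for large $Q$. This proves (ii).

For (iii), let $a$ be the difference of two strengths that give the same limits. For $\hat x\in\Theta$, the zeros of the entire function $\tau\mapsto\widehat a(2\tau\hat x)$ have an accumulation point, so the function is zero. Every homogeneous part of the Taylor series of $\widehat a$ thus vanishes on $\Theta$, and hence identically. Therefore $a=0$.
\end{proof}

\begin{remark}
Any infinite set $\Theta$ is allowed for $d=2$, and any set dense in an open subset of the sphere is allowed for $d=3$. The last sentence of \cite[Theorem 4.3]{LLWY} states that one shift $\tau_0$, or one direction $\hat x_0$, is enough. This needs correction. Let $b\in C_0^\infty$ be real and supported where $a^c>0$. Adding a small multiple of $(\Delta+4\tau_0^2)b$ to $a^c$ does not change $\widehat{a^c}$ on $|\xi|=2\tau_0$. Adding a small multiple of $v\cdot\nabla b$, with $v\perp\hat x_0$, does not change it on $\R\hat x_0$.
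\end{remark}

\subsection{Sharpness of the threshold}\label{sec:sharp}

\begin{theorem}\label{tm:sharp}
Let $m\le m_*$ and $a^c\not\equiv0$, and fix $\theta\in\Sd$. In \eqref{eq:V}, let $c_\eps\in C_0^\infty(B_{r_0})$ be arbitrary deterministic functions. Let $A_2^\eps(\kappa)$ be the coefficient of $t^2$ in $A^\eps(t,\kappa,\theta)$.
\begin{itemize}
\item[(i)] If $m\le d/2-2n$, then for each $\kappa\ge K_0$, $|A_2^\eps(\kappa)|\to\infty$ in probability as $\eps\to0$.
\item[(ii)] If $(n,d)=(1,3)$ and $m\le0$, then $\liminf_{\eps\to0}\E|A_2^\eps(\kappa)|^2\gtrsim\kappa^{-m}$ for large $\kappa$.
\end{itemize}
These cases cover all $m\le m_*$. In both, the following event has probability zero: for all large $\kappa$, the functions $A^\eps(\cdot,\kappa,\theta)$ are holomorphic in the unit disc and converge uniformly there, and their limit satisfies
\[
\sup_{|t|<1}|A(t,\kappa,\theta)-t\,\widehat\rho(-2\kappa\theta)|=o(\kappa^{-m/2}).
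\]
\end{theorem}

\begin{proof}
Let $X(\xi)=\wick{\widehat\rho(\xi-\kappa\theta)\,\widehat\rho(-\xi-\kappa\theta)}$ for $\xi\in\R^d$. By \eqref{eq:Born} and Parseval's identity on $\R^d$,
\[
A_2^\eps-\E A_2^\eps=-\frac1{(2\pi)^d}\int R_\kappa(\xi)\,\widehat\chi(\eps(\xi-\kappa\theta))\,\widehat\chi(-\eps(\xi+\kappa\theta))\,X(\xi)\,d\xi .
\]
The right side does not involve $c_\eps$. Put
\[
v(\xi)=\jb{\xi-\kappa\theta}^{-m}\jb{\xi+\kappa\theta}^{-m},\qquad\zeta(\xi)=\jb{\xi-\kappa\theta}^{-1}+\jb{\xi+\kappa\theta}^{-1}.
\]
Wick's theorem and \eqref{eq:cov} give $\E[X(\xi)\overline{X(\xi')}]=L(\xi,\xi')+L(\xi,-\xi')$, where, uniformly in $\kappa$,
\begin{equation}\label{eq:L}
L(\xi,\xi')=v(\xi')\Big(|\widehat{a^c}(\xi-\xi')|^2+O\big(\jb{\xi-\xi'}^{-N}\zeta(\xi')\big)\Big).
\end{equation}
Let $b$ be even, bounded and compactly supported. The variable $\Psi=\int bX\,d\xi$ is centered, and $\E|\Psi|^2\lesssim\int|b|^2v\,d\xi$ by Schur's test. Apply the Cauchy--Schwarz inequality to $\E[A_2^\eps\overline\Psi]$ and let $\eps\to0$. By dominated convergence,
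\begin{equation}\label{eq:dual}
\liminf_{\eps\to0}\E|A_2^\eps|^2\gtrsim\frac{\big|\iint R_\kappa(\xi)\overline{b(\xi')}L(\xi,\xi')\,d\xi\,d\xi'\big|^2}{\int|b|^2v\,d\xi}.
\end{equation}

For (i), fix $\kappa$ and take $b=\jb\xi^{-2n}\mathbf 1_{|\xi|\le\lambda}$. The denominator tends to infinity with $\lambda$, because $2m+4n\le d$. By Lemma \ref{lm:R} and \eqref{eq:L},
\[
\int R_\kappa(\xi)L(\xi,\xi')\,d\xi=\big(\|\widehat{a^c}\|_{L^2}^2+o(1)\big)\jb{\xi'}^{-2n}v(\xi')\qquad\text{as }|\xi'|\to\infty .
\]
So for large $\lambda$ the numerator is comparable to the square of the denominator. Hence $\E|A_2^\eps|^2\to\infty$, and \eqref{eq:CW} gives (i).

For (ii), take $b=v^{-1}R_\kappa\mathbf 1_{|\xi|\le\lambda}$ and let $\lambda\to\infty$. Here $|G_\kappa(x)|=1/(4\pi|x|)$, so $\|R_\kappa\|_{L^2}$ is finite and independent of $\kappa$. Since $m\le0$, we have $v\ge\kappa^{-m}$, and the denominator is $O(\kappa^m)$. By Parseval's identity, the main term of \eqref{eq:L} contributes
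\[
(2\pi)^6\iint\frac{a^c(x)\,a^c(y)}{16\pi^2|x-y|^2}\,dx\,dy>0
\]
to the double integral in \eqref{eq:dual}. The error term contributes $O(\|R_\kappa\|_{L^2}\|\zeta R_\kappa\|_{L^2})$. Within distance $\kappa^{1/2}$ of $\pm\kappa\theta$ we use $|R_\kappa|\lesssim\kappa^{-1}$, and elsewhere $\zeta\lesssim\kappa^{-1/2}$. This gives $\|\zeta R_\kappa\|_{L^2}^2\lesssim\kappa^{-1/2}$, and (ii) follows.

On the event in the last assertion, Cauchy's estimates give
\[
\lim_{K\to\infty}\ \limsup_{\eps\to0}K^{m/2}|A_2^\eps(K)|=0 .
\]
For every $b'>0$, the event is therefore contained in
\[
\liminf_{K\to\infty}\ \liminf_{\eps\to0}\big\{|A_2^\eps(K)|\le b'K^{-m/2}\big\}.
\]
In both cases $\liminf_{\eps\to0}\E|A_2^\eps(K)|^2\gtrsim K^{-m}$ for large $K$. By Fatou's lemma and \eqref{eq:CW}, the last set has probability $\lesssim\sqrt{b'}$. Let $b'\to0$.
\end{proof}

\section{Conclusion}\label{sec:con}

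For every power of the Laplacian in two and three dimensions and every $m>m_*$, one realization of the backscattering data determines both strengths of the random potential. This covers the whole range in which the direct problem was solved in \cite{LLWY}, all smoother potentials, and a further range of rougher ones. At $m=m_*$ the Born approximation breaks down. Either the variance of double scattering becomes infinite or, for the three-dimensional Schr\"odinger equation, double scattering becomes as strong as single scattering.

Two questions are not settled here. Theorem \ref{tm:sharp} concerns solutions that depend holomorphically on the coupling constant. It does not decide whether the strengths can be recovered by another, nonlinear procedure at a fixed coupling when $m\le m_*$. The natural test case is the Schr\"odinger equation with three-dimensional white noise, where a renormalized operator is known to exist on bounded domains \cite{GUZ,L}. Also, as in \cite{LLWY}, we solve the direct problem only for large wavenumbers, which is all that the reconstruction uses.

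\end{document}
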